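\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\Pack}{\mathrm{Pack}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}
\title[Representations of box packings]{The representation problem for box packings\\ in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Representations of packings by spatial relations come from chip design. A set of representations is complete if it represents every packing of $n$ axis-parallel boxes. Silvanus and Vygen proved that in the plane the smallest complete set has size $n!\,e^{\Theta(n)}$. In three dimensions, the standard general code consists of five permutations. We prove that for every $d\geq3$ the smallest complete set in dimension $d$ has size
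$$(n!)^{d+o(1)}.$$
The upper bound rests on a code resembling the Fran\c{c}on--Viennot histories used to encode Baxter permutations. The lower bound holds for every cover of the space of packings by convex sets.
\end{abstract}

\maketitle

\section{Introduction}
Combinatorial codes for packings were developed for chip design, where one first decides which block lies on which side of which other block, and then finds the coordinates by linear programming. Write $[n]:=\{1,\ldots,n\}$. A {\em box} in $\R^d$ is a product $B=\prod_{a\in[d]}(l_a(B),u_a(B))$ of nonempty open intervals, whose endpoints may be infinite. A {\em packing} is a sequence $(B_1,\ldots,B_n)$ of pairwise disjoint bounded boxes. The packings form a subset $\Pack_{d,n}$ of $\R^{2dn}$.

\begin{Def}[Representations]
A {\em representation} assigns to each pair $\{i,j\}\subseteq[n]$ one of the $2d$ {\em relations}
$$
u_a(B_i)\leq l_a(B_j)\quad\text{or}\quad u_a(B_j)\leq l_a(B_i)\qquad(a\in[d]).
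$$
It {\em represents} the packings in which all the assigned relations hold. A set of representations is {\em complete} if every packing is represented by one of its members. We consider two quantities:
\begin{itemize}
\item $\CR_d(n)$, the least size of a complete set;
\item $\CV_d(n)$, the least number of convex sets with union $\Pack_{d,n}$.
\end{itemize}
\end{Def}

Two boxes are disjoint exactly when some relation holds between them. Hence the packings with a given representation form a convex set, and $\CV_d(n)\leq\CR_d(n)$.

\begin{example}
The packing $B_1=(0,1)^3$, $B_2=(1,2)\times(1,2)\times(0,1)$ has two representations. We have $\CR_d(2)=2d$ and $\CR_1(n)=n!$.
\end{example}

The sequence pairs of Jerrum~\cite{Jer} and of Murata, Fujiyoshi, Nakatake and Kajitani~\cite{Mur} give $\CR_2(n)\leq(n!)^2$. Silvanus and Vygen~\cite{SV} asked how small a complete set can be. By means of pattern-avoiding permutations they proved that
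$$
\Omega\Bigl(\frac{n!}{n^4}\,(4+2\sqrt2)^n\Bigr)\leq\CR_2(n)\leq O\Bigl(\frac{n!}{n^6}\Bigl(\frac{11+5\sqrt5}{2}\Bigr)^{n}\Bigr).
$$
Thus one permutation and $O(n)$ further bits suffice in the plane. The same is true of labeled mosaic floorplans, whose shapes correspond to Baxter permutations~\cite{ABP}; see~\cite{Sil} for computations relating $\CR_2(n)$ to these permutations.

Much less is known in higher dimensions. Recording the order of the endpoints on each axis gives $\CR_d(n)\leq(n!)^{2d}e^{O(n)}$. For $d=3$, Yamazaki, Sakanushi, Nakatake and Kajitani~\cite{Yam} introduced sequence triples, which miss some packings, and as a general code the sequence quintuples, of which there are $(n!)^5$. (Codes that only have to reach an optimal packing are a different matter; see for instance~\cite{Bad}.) We know of no earlier lower bound better than the planar one. Our aim is to answer the question of Silvanus and Vygen in the remaining dimensions, in the following form.

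\begin{problem}\label{prob}
For $d\geq3$, which power of $n!$ governs the growth of $\CR_d(n)$?
\end{problem}

All logarithms are to base $2$, and $\log^*n$ is the number of logarithms needed to bring $n$ down to at most $1$. Constants, including those implied by $O(\cdot)$, depend only on $d$.

\begin{theorem}\label{thm:main}
For every $d\geq3$ we have $\CR_d(n)=(n!)^{d+o(1)}$. More precisely, there are constants $c,C>0$ such that for all $n\geq2$,
\begin{align}
\Bigl(\frac{c\,n^3}{\log^2n}\Bigr)^n&\leq\CV_3(n)\leq\CR_3(n)\leq\bigl(C^{\log^*n}\,n^3\bigr)^n,\label{eq:three}\\
(c\,n^d)^n&\leq\CV_d(n)\leq\CR_d(n)\leq\bigl(C^{\log^*n}\,n^d\bigr)^n\qquad(d\geq4).\label{eq:four}
\end{align}
\end{theorem}

So the exponents in dimensions $1,2,3,4,5,\ldots$ are $1,1,3,4,5,\ldots$.

Our encoding resembles the one behind Lin and Liu's proof~\cite{LL} of Dilks' conjecture on Baxter permutations, which goes back to Fran\c{c}on and Viennot~\cite{FV,Vie}. There a permutation is built by putting its letters into slots. The history stores only the index of each slot used, since the decoder can rebuild the list of slots. Lin and Liu showed that for Baxter permutations the history can in turn be read off from comparisons between neighboring letters. Our slots are maximal empty boxes, and our histories consist of slot indices and of comparisons between neighboring boxes.

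Theorem~\ref{thm:main} has three consequences. The first rules out any higher-dimensional analog of the planar codes.

\begin{corollary}
For $d\geq3$ and large $n$, no complete set can be indexed by $d-1$ permutations of $[n]$ and $o(n\log n)$ further bits. In particular, the labelings of exponentially many shapes never form a complete set.
\end{corollary}

A {\em convex formulation} of $\Pack_{d,n}$ with $b$ binary variables is a convex set $Q\subseteq\R^{2dn}\times\R^k\times\R^b$ such that the points of $Q$ whose last $b$ coordinates lie in $\{0,1\}$ project onto $\Pack_{d,n}$ (compare~\cite{LVZ}). Fixing these coordinates gives a cover by $2^b$ convex sets. Conversely, from such a cover we get a formulation by placing its members over distinct vertices of $[0,1]^b$ and taking the convex hull.

\begin{corollary}
For $d\geq3$, the least number of binary variables in a convex formulation of $\Pack_{d,n}$ is $dn\log n+O(n\log\log n)$.
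\end{corollary}

Our complete sets can be listed efficiently (see the end of Section~\ref{sec:iter}). This gives the third consequence, in which the side lengths of the boxes are allowed to vary.

\begin{corollary}\label{cor:alg}
Suppose that linear constraints on the coordinates of $n$ boxes in $\R^d$ force all side lengths to be positive. Then minimizing a linear function over the packings that satisfy them reduces, in time $(n!)^d\,2^{O(n\log^*n)}$ times a polynomial in the input size, to solving $(n!)^d\,2^{O(n\log^*n)}$ linear programs.
\end{corollary}

Theorem~\ref{thm:main} settles Problem~\ref{prob}, but leaves two lower-order factors undecided. We do not know whether $C^{\log^*n}$ can be replaced by a constant, or whether the factor $\log^2n$ in~\eqref{eq:three} is needed. The next section proves the upper bound and then the two lower bounds.

\section{Proof of the main theorem}

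We begin with the slots. A box has $2d$ {\em sides} $(a,\pm)$, located at $u_a$ and $l_a$. Fix a finite family of boxes, called {\em obstacles}, which may overlap. An obstacle $O$ {\em supports} the side $(a,+)$ of a box $C$ if $l_a(O)=u_a(C)$ and the intervals of $O$ and $C$ overlap on all other axes. Support of $(a,-)$ is defined symmetrically. The box $C$ is {\em tight} if each of its sides is supported or lies at infinity. Its {\em depth} $\dep(C)$ is the number of obstacles that it meets. A {\em slot} is a tight box of depth $0$. For $d=1$, the slots are the gaps between the obstacles.

Although a slot has $2d$ sides, the number of slots grows only with exponent $d$. This is known, at least for point obstacles~\cite{KRSV}. We include a proof by the convex hull argument of Bayer, Peeva and Sturmfels~\cite{BPS}, followed by the sampling argument of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:slot}
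For any family of $M$ obstacles in $\R^d$,
$$
\sum_{C\text{ tight}}2^{-\dep(C)}=O\bigl((M+1)^d\bigr).
$$
\end{lemma}

\begin{proof}
We first count the slots, and may assume $M\geq1$. Index the coordinates of $2d$-vectors by the sides. Give a box $C$ the vector $y$ with $y_{(a,+)}=u_a(C)$ and $y_{(a,-)}=-l_a(C)$. Give an obstacle $O$ the vector $v$ with $v_{(a,+)}=l_a(O)$ and $v_{(a,-)}=-u_a(O)$. Then $O$ meets $C$ iff $v_e<y_e$ for all $e$. For each side $e$, add a vector that equals $+\infty$ at $e$ and $-\infty$ elsewhere. Call the resulting family of $M+2d$ vectors $V$. The vector $y$ of a slot has two properties:
\begin{itemize}
\item no $v\in V$ has $v_e<y_e$ for all $e$;
\item for each $e$, some $w^e\in V$ has $w^e_e=y_e$ and $w^e_f<y_f$ for all $f\neq e$.
\end{itemize}

Let $r_e:V\to[M+2d]$ rank $V$ by the $e$-th coordinate, with ties broken arbitrarily, and put $r(v)=(r_e(v))_e$. Let $y'_e$ be the number of $v$ with $v_e<y_e$. No $r(v)$ is coordinatewise at most $y'$. Any integer vector $z\geq y'$ with this same property has $z_e<r_e(w^e)$ for all $e$, so we can choose a maximal such $z$. Let $v^e$ be the member of $V$ with $r_e(v^e)=z_e+1$. By maximality, $r_f(v^e)\leq z_f$ for $f\neq e$. Since $y'_e<r_e(v^e)\leq r_e(w^e)$, we have $v^e_e=y_e$. Hence $y$ is the coordinatewise maximum of the $2d$ vectors $v^e$, and their set determines the slot.

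For large $t$, consider the points $p(v)=(t^{r_e(v)})_e$. Divide the $e$-th coordinate by $t^{z_e+1}$. As $t\to\infty$, the points $p(v^e)$ tend to the unit vectors. Every other $p(v)$ is positive and has a coordinate at least $t$. So for large $t$, the points $p(v^e)$ are the vertices of a facet of the convex hull of $p(V)$. One $t$ serves for all the finitely many slots. By the Upper Bound Theorem~\cite{McM}, a $2d$-dimensional polytope with $N$ vertices has $O(N^d)$ facets. Thus there are $O((M+1)^d)$ slots.

Now keep each obstacle independently with probability $1/2$. A tight box $C$ is disjoint from its supports, so it is a slot of the kept family with probability at least $2^{-2d-\dep(C)}$. Taking expectations proves the lemma.
\end{proof}

We will build representations in several passes. A {\em partial representation} assigns relations to some of the pairs, and the other pairs are the edges of its {\em open graph}. A graph on $[n]$ is {\em $\Delta$-sparse} if $\sum_i(\deg(i)+1)\leq\Delta n$. One pass will reduce $\Delta$ to $O(\log\Delta)$.

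In the next two subsections we fix $\Delta\geq12d+6$ and a $\Delta$-sparse graph $G$, and we write
$$
L:=\log\Delta\quad\text{and}\quad g_i:=\deg_G(i)+1.
$$
A vertex $i$ is {\em light} if $g_i\leq\Delta^2$, and {\em heavy} otherwise.

\subsection{Every packing fits into almost disjoint tight boxes}

Let $(B_1,\ldots,B_n)$ be a packing. If each $B_i$ were enlarged to a slot of a small sample of the boxes, the enlarged boxes could overlap heavily. We prevent this by moving one side at a time and sampling again after each move.

Number the sides $e_1,\ldots,e_{2d}$ and put $C_i^0=B_i$. Say that a box $O$ is {\em ahead} of a box $C$ at the side $(a,+)$ if $l_a(O)\geq u_a(C)$ and their intervals overlap on all other axes, and symmetrically for $(a,-)$. For $s=1,\ldots,2d$, round $s$ runs as follows.
\begin{itemize}
\item Choose a set $S_s\subseteq[n]$. For each $j\in S_s$, create the obstacle $O_{s,j}:=C_j^{s-1}$, with {\em owner} $j$. The {\em obstacles of $i$} are all obstacles created so far whose owners are neighbors of $i$ in $G$.
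\item If $i$ is light, obtain $C_i^s$ by moving the side $e_s$ of $C_i^{s-1}$ outward until it reaches the nearest obstacle of $i$ that is ahead of it. If there is none, move it to infinity.
\item If $i$ is heavy, put $C_i^s=B_i$.
\end{itemize}
Let $G_s$ be the graph formed by the edges $ij$ of $G$ with $C_i^s\cap C_j^s\neq\emptyset$. The graph $G_0$ has no edges. We call $C_i:=C_i^{2d}\supseteq B_i$ the {\em container} of $B_i$.

\begin{lemma}\label{lem:grow}
The sets $S_1,\ldots,S_{2d}$ can be chosen so that
\begin{equation}\label{eq:sample}
\sum_{j\in S_s}\log(\Delta g_j)\leq10n\quad\text{and}\quad\sum_{j\in S_s}g_j\leq\frac{5\Delta n}{L}\qquad(1\leq s\leq2d),
\end{equation}
and so that the following statements hold.
\begin{enumerate}
\item The graph $G_{2d}$ is $21dL$-sparse.
\item For each light $i$, the container $C_i$ is tight for the obstacles of $i$.
\item The depths of these containers, each taken with respect to its own obstacles, have sum at most $200d^2n$.
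\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S_1,\ldots,S_{s-1}$ have been chosen and that $G_{s-1}$ has at most $5(s-1)Ln$ edges. Put each $j$ in $S_s$ independently with probability $1/L$. Since $\sum_jg_j\leq\Delta n$ and the logarithm is concave, the two sums in~\eqref{eq:sample} have expectations at most $2n$ and $\Delta n/L$. The sum
$$
X_s:=\sum_{j\in S_s}\deg_{G_{s-1}}(j)
$$
has expectation at most $10(s-1)n\leq20dn$.

Let $Y_s$ be the number of edges of $G_s$ that are not in $G_{s-1}$. By symmetry, assume $e_s=(a,+)$. Only the coordinates $u_a$ change in this round. So if $ij$ is a new edge, then $C_i^{s-1}$ and $C_j^{s-1}$ already overlap on all other axes, and one of them, say $C_j^{s-1}$, is ahead of the other. Moreover $u_a(C_i^s)>l_a(C_j^{s-1})$. For fixed $i$, list the neighbors $j$ with $C_j^{s-1}$ ahead of $C_i^{s-1}$ in increasing order of $l_a(C_j^{s-1})$. This list does not depend on $S_s$. The last inequality can hold only for those $j$ that precede all members of $S_s$ in the list, and their expected number is at most $\sum_{k\geq1}(1-1/L)^k\leq L$. Hence $Y_s$ has expectation at most $Ln$.

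By Markov's inequality, each of these four quantities exceeds five times the stated bound with probability at most $1/5$. So some $S_s$ satisfies~\eqref{eq:sample}, $X_s\leq100dn$ and $Y_s\leq5Ln$. Then $G_s$ has at most $5sLn$ edges, and the induction continues. We now check the three statements.
\begin{enumerate}
\item The degrees of $G_{2d}$ have sum at most $20dLn$.
\item After round $s$, the side $e_s$ is supported or lies at infinity. Later rounds do not move it and only enlarge the box, so this remains true.
\item From round $s$ on, the box of $i$ never enters an obstacle $O_{s,j}$ of $i$ that it did not already meet. Thus $C_i$ meets $O_{s,j}$ iff $ij$ is an edge of $G_{s-1}$. The total depth is therefore at most $\sum_sX_s\leq200d^2n$.\qedhere
\end{enumerate}
\end{proof}

\subsection{There are few box histories}

We cannot afford to record the order of all the endpoints of the obstacles, so we compare only obstacles that are close in $G$. The cost is controlled by a standard bound on acyclic orientations.

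\begin{lemma}[Compare~\cite{MT}]\label{lem:sign}
Assign values in $[-\infty,\infty]$ to the vertices of a graph $H$, and record the outcome $<$, $=$ or $>$ on each edge. At most $\prod_v(\deg_H(v)+1)^2$ different records can arise.
\end{lemma}

\begin{proof}
Break ties once by a fixed order of the vertices and once by its reverse. This gives two acyclic orientations of $H$, which together determine the record. An acyclic orientation is determined by its outdegrees, as one sees by deleting a sink and using induction.
\end{proof}

The {\em marked boxes} are the obstacles $O_{s,j}$ together with the boxes $B_k$ for heavy $k$, where $B_k$ has owner $k$. Two vertices are {\em linked} if $G$ contains a walk of length at most $3$ between them whose inner vertices are light. In particular, every vertex is linked to itself.

\begin{Def}[Box histories]
A {\em box history} on $G$ is a triple $(S,\sigma,\mu)$ of the following kind.
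\begin{itemize}
\item $S=(S_1,\ldots,S_{2d})$ satisfies~\eqref{eq:sample}. It fixes the names and owners of the marked boxes.
\item $\sigma$ is the following record of some choice of the marked boxes: which endpoints are infinite, and the outcome of comparing any two endpoints that lie on a common axis and have linked owners.
\item $\mu$ gives, for each light $i$, the index $\mu_i$ of an entry in the list of tight boxes for the obstacles of $i$. The depths of these entries have sum at most $200d^2n$.
\end{itemize}
\end{Def}

To see that the last item makes sense, note that any two neighbors of a light vertex $i$ are linked. So $\sigma$ contains all comparisons among the obstacles of $i$. Name a tight box by stating, for each side, its first support in a fixed order of the obstacles, or that the side lies at infinity. The lexicographic list of these names and the corresponding depths then depend only on $(S,\sigma)$. By Lemma~\ref{lem:grow}, every packing has a box history in which $\mu$ selects its containers.

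\begin{lemma}\label{lem:count}
The number of box histories on $G$ is at most $2^{O(n)}(\Delta/L)^{dn}$.
\end{lemma}

\begin{proof}
There are at most $4^{dn}$ choices of $S$. Fix one.

A vertex $j$ is linked to at most $1+g_j(1+\Delta^2+\Delta^4)\leq3\Delta^4g_j$ vertices, and each vertex owns at most $2d+1$ marked boxes. Hence an endpoint with owner $j$ is compared with at most $(12d+6)\Delta^4g_j\leq(\Delta g_j)^5$ endpoints, itself included. By Lemma~\ref{lem:sign}, the number of choices of $\sigma$ is at most
$$
2^{O(n)}\prod(\Delta g_j)^{20d},
$$
where the product has one factor for each marked box, and $j$ is its owner. The obstacles contribute $2^{O(n)}$ by~\eqref{eq:sample}. For heavy $j$ we have $\log(\Delta g_j)\leq3\log\sqrt{g_j}\leq3\sqrt{g_j}\leq3g_j/\Delta$, so the heavy vertices also contribute $2^{O(n)}$.

Now fix $\sigma$, and let $M_i$ be the number of obstacles of $i$. By~\eqref{eq:sample}, $\sum_iM_i\leq10d\Delta n/L$. Give each choice of $\mu$ the weight $2^{-D}$, where $D\leq200d^2n$ is its total depth. By Lemma~\ref{lem:slot}, the total weight is at most $2^{O(n)}\prod_i(M_i+1)^d$. By the inequality of arithmetic and geometric means, the number of choices of $\mu$ is therefore at most
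$$
2^{200d^2n}\,2^{O(n)}\Bigl(1+\frac{10d\Delta}{L}\Bigr)^{dn}=2^{O(n)}\Bigl(\frac{\Delta}{L}\Bigr)^{dn}.
$$
Multiplying the three bounds gives the result.
\end{proof}

\subsection{Box histories give a complete set}\label{sec:iter}

Put $f(\Delta):=21d\log\Delta$.

\begin{lemma}\label{lem:pass}
There is a constant $K\geq1$ with the following property. Let $\rho$ be a partial representation whose open graph $G$ is $\Delta$-sparse, where $\Delta\geq12d+6$. Then there is a set of at most $K^n(\Delta/f(\Delta))^{dn}$ partial representations with $f(\Delta)$-sparse open graphs such that every packing satisfying $\rho$ satisfies one of them.
\end{lemma}

\begin{proof}
Take a box history on $G$ and any marked boxes with record $\sigma$. For light $i$, let $C_i$ be the box selected by $\mu_i$. For heavy $i$, let $C_i$ be the marked box $B_i$.

Let $ik$ be an edge of $G$. Each finite endpoint of $C_i$ is a named endpoint of a marked box. Its owner is a neighbor of $i$ if $i$ is light, and is $i$ itself if $i$ is heavy. The same holds for $k$. Two such owners are linked by a walk through the edge $ik$. Therefore the history alone determines which relations hold between $C_i$ and $C_k$. If any relation holds, assign the first one in a fixed order to the pair $\{i,k\}$. This extends $\rho$ to a partial representation, which we keep if its open graph is $f(\Delta)$-sparse. Lemma~\ref{lem:count} bounds the number of those kept.

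Given a packing that satisfies $\rho$, use the history provided by Lemma~\ref{lem:grow}. The new open graph is $G_{2d}$, so the extension is kept. Since $B_i\subseteq C_i$ for all $i$, each relation between containers also holds in the packing.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Choose a constant $\Delta^*\geq12d+6$ such that $f(f(\Delta))\leq\log\Delta$ for all $\Delta>\Delta^*$. Put $\Delta_0=n$ and $\Delta_{k+1}=f(\Delta_k)$, and stop at the first $h$ with $\Delta_h\leq\Delta^*$. Then $h\leq2\log^*n$ and $\Delta_h\geq1$.

The empty partial representation has an $n$-sparse open graph. After $h$ applications of Lemma~\ref{lem:pass} we have at most
$$
\prod_{k=0}^{h-1}K^n\Bigl(\frac{\Delta_k}{\Delta_{k+1}}\Bigr)^{dn}\leq K^{hn}n^{dn}
$$
partial representations, and every packing satisfies one of them. Each has at most $\Delta^*n$ open pairs, and so at most $(2d)^{\Delta^*n}$ completions. These completions form a complete set of the required size.
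\end{proof}

{\bf The listing algorithm.} The box histories of one pass can be generated as follows.
\begin{itemize}
\item Run through all $S$ and test~\eqref{eq:sample}.
\item Run through the sets of infinite endpoints and the pairs of outdegree sequences from Lemma~\ref{lem:sign}. Reconstruct $\sigma$, and discard it if its order constraints cannot be met by boxes.
\item List the tight boxes of each light vertex. Choose the indices $\mu_i$ one at a time, backtracking when the total depth exceeds $200d^2n$.
\end{itemize}
Each step takes time polynomial in $n$. The estimates in Lemma~\ref{lem:count} also bound the number of discarded records and of partial choices of $\mu$. So the complete set is listed in time $(n!)^d\,2^{O(n\log^*n)}$. Writing down one linear program for each of its members proves Corollary~\ref{cor:alg}.

\subsection{The exponent $d$ cannot be lowered}

Say that two packings {\em conflict} if the segment between them leaves $\Pack_{d,n}$. The size of any family of pairwise conflicting packings is a lower bound for $\CV_d(n)$. After decreasing $c$, it is enough to treat large $n$.

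In dimension three we stack plates between two staircases of rods. The cross-section is the classical configuration with quadratically many maximal empty rectangles~\cite{NLH}.

\begin{lemma}\label{lem:three}
If $1\leq m<n/2$, then $\CV_3(n)\geq(n-2m)!\,(m+1)^{2(n-2m)}$.
\end{lemma}

\begin{proof}
Take the rods
$$
R_w=(w,w+1)\times(m+1-w,\,m+2-w)\times(0,n)\qquad(w\in[m])
$$
and their images under a half-turn about the third axis. Give the other $n-2m$ boxes distinct heights $k\in[n-2m]$, and give each of them two levels $x,x'\in[m+1]$. A box with these data is the plate
$$
(-x',\,x)\times(x'-m-2,\;m+2-x)\times(k-1,k).
$$
It is separated from $R_w$ on the first axis if $x\leq w$, and on the second axis if $x\geq w+1$. The other rods are handled symmetrically, so we obtain a packing.

Along the segment between two such packings, the heights and levels vary linearly. If some level $x$ differs, then it passes through a value $w+\frac12$ with $w\in[m]$, and there the plate meets $R_w$. The same applies to $x'$. If the heights differ, then two plates change their order, and at some point they have equal heights and meet on the third axis. So different data give conflicting packings.
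\end{proof}

For $m=\lfloor n/\log n\rfloor$ we have $n^m\leq2^n$. The bound of Lemma~\ref{lem:three} is then at least $64^{-n}\,n!\,(n/\log n)^{2n}$, which proves the lower bound in~\eqref{eq:three}.

The logarithms are lost because the rods carry no information. With a fourth axis available, two stacks of plates can serve as staircases for each other.

\begin{lemma}\label{lem:four}
For $d\geq4$ we have $\CV_d(n)\geq2^{-O(n)}n^{dn}$.
\end{lemma}

\begin{proof}
Put $q=2d$, and choose $h\geq1$ with $2q^h\leq n<2q^{h+1}$. Let $T$ be the rooted tree in which all leaves have depth $h$ and all other vertices have degree $d-1$. Give $n_v=q^{h-k}$ of the $n$ labels to each vertex $v$ of depth $k\geq1$. Depth $k$ uses at most $d^kq^{h-k}=2^{-k}q^h$ labels, so at least $q^h$ labels remain. Give them to the root. At depth $k\geq0$ we have $n/n_v\leq2q^{k+1}$, whence
\begin{equation}\label{eq:entropy}
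\sum_vn_v\log(n/n_v)\leq n\sum_{k\geq0}2^{-k}\log(2q^{k+1})=O(n).
\end{equation}

{\em The frame.} We attach to each $v$ a product $Z_v$ of bounded closed intervals, of which exactly one, on the axis $t(v)$, is a single point. We also split the $2(d-1)$ sides on the other axes into $d-1$ pairs, each involving two different axes. Such a splitting exists with any one pair prescribed: arrange the axes in a cycle, and pair one side on each axis with one side on the next. Different edges of $T$ at $v$ will use different pairs.

Choose these data arbitrarily at the root, and add the other vertices one at a time. To add a child $w$ of $v$, take an unused pair of $v$. After reflecting axes, we may call it $\{(a,+),(b,+)\}$. Let $z$ be the center of the face of $Z_v$ where these two sides meet. Since $d\geq4$, we can choose $t(w)\notin\{a,b,t(v)\}$. Let $Z_w$ have the intervals $[z_a,z_a+\delta]$ and $[z_b,z_b+\delta]$ on the axes $a$ and $b$, the point $z_{t(w)}$ on the axis $t(w)$, and $[z_g-\delta,z_g+\delta]$ on every other axis $g$. At $w$, the edge $vw$ uses the pair $\{(a,-),(b,-)\}$, which we extend to a splitting.

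We maintain two properties: non-adjacent vertices have disjoint sets $Z$, and adjacent sets meet only within the faces used by their edge. The point $z$ lies on no face of $Z_v$ used by another edge. So it lies in no earlier set except $Z_v$, and both properties persist if $\delta>0$ is small enough.

{\em The packings.} Make the following choices independently:
\begin{itemize}
\item for each $v$, a bijection from its labels to $[n_v]$, giving their {\em heights};
\item for each edge from $v$ to a child $w$, a surjection from the labels of $v$ onto $[n_w]$ and a bijection from the labels of $w$ to $[n_w]$, giving their {\em levels} on this edge.
\end{itemize}
Fix a small $\varepsilon>0$. The box of a label at $v$ is obtained from $Z_v$ as follows. If its height is $k$, replace the single point $\tau$ on the axis $t(v)$ by $(\tau+\varepsilon(k-1),\tau+\varepsilon k)$. For an edge $vw$ as above, a label of $v$ with level $x$ and a label of $w$ with level $y$ receive, respectively,
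$$
(u_a,u_b)=(z_a+\varepsilon x,\;z_b+\varepsilon(1-x))\quad\text{and}\quad(l_a,l_b)=(z_a+\varepsilon y,\;z_b-\varepsilon y).
$$
All other endpoints are unchanged. No side is moved twice, because the pairs are disjoint.

For small $\varepsilon$, the following statements hold for all real heights and levels in $[1,n]$.
\begin{itemize}
\item Boxes at distinct non-adjacent vertices are disjoint.
\item Two boxes at the same vertex meet iff their heights differ by less than $1$.
\item A box at $v$ and a box at its child $w$ overlap on all axes other than $a$ and $b$. They meet iff $0<x-y<1$.
\end{itemize}
Integer data therefore give packings.

If two choices differ in the heights at some vertex, they conflict as in Lemma~\ref{lem:three}. Suppose that they differ in the levels on an edge $vw$. By surjectivity, the set of labels of $v$ with level at most $y$ grows strictly with $y$. So the relation $x\leq y$ between the labels of $v$ and those of $w$ determines all the levels on this edge. Hence some two labels have $x-y\leq0$ in one choice and $x-y\geq1$ in the other. Somewhere on the segment $x-y=\frac12$, so the packings conflict.

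{\em The count.} On each edge we have $1\leq n_v/n_w\leq2q^2$. Counting only surjections with fixed fiber sizes, all at most $2q^2$, we find at least $n_v!\,n_w!\,(2q^2)^{-n_v}$ choices of levels. Every vertex has degree $d-1$ or has $n_v=1$. Including the heights, the number of packings is at least
$$
(2q^2)^{-(d-1)n}\prod_v(n_v!)^d\geq2^{-O(n)}\prod_vn_v^{dn_v}\geq2^{-O(n)}n^{dn},
$$
where the last step is~\eqref{eq:entropy}.
\end{proof}

Lemma~\ref{lem:four} is the lower bound in~\eqref{eq:four}, and Theorem~\ref{thm:main} follows.

\begin{thebibliography}{99}

\bibitem{ABP} E. Ackerman, G. Barequet and R.Y. Pinter, A bijection between permutations and floorplans, and its applications, Discrete Appl. Math., 154 (2006), 1674--1684.

\bibitem{Bad} M. Badger, Axis-parallel square packing with an exact formula for optimal packing of seven squares, arXiv:2610.22622.

\bibitem{BPS} D. Bayer, I. Peeva and B. Sturmfels, Monomial resolutions, Math. Res. Lett., 5 (1998), 31--46.

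\bibitem{CS} K.L. Clarkson and P.W. Shor, Applications of random sampling in computational geometry, II, Discrete Comput. Geom., 4 (1989), 387--421.

\bibitem{FV} J. Fran\c{c}on and G. Viennot, Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi, Discrete Math., 28 (1979), 21--35.

\bibitem{Jer} M. Jerrum, Complementary partial orders and rectangle packing, Technical report, University of Edinburgh, 1985.

\bibitem{KRSV} H. Kaplan, N. Rubin, M. Sharir and E. Verbin, Efficient colored orthogonal range counting, SIAM J. Comput., 38 (2008), 982--1011.

\bibitem{LL} Z. Lin and J. Liu, Proof of Dilks' bijectivity conjecture on Baxter permutations, J. Combin. Theory Ser. A, 200 (2023).

\bibitem{LVZ} M. Lubin, J.P. Vielma and I. Zadik, Mixed-integer convex representability, Math. Oper. Res., 47 (2022), 720--749.

\bibitem{MT} U. Manber and M. Tompa, The effect of number of Hamiltonian paths on the complexity of a vertex-coloring problem, SIAM J. Comput., 13 (1984), 109--115.

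\bibitem{McM} P. McMullen, The maximum numbers of faces of a convex polytope, Mathematika, 17 (1970), 179--184.

\bibitem{Mur} H. Murata, K. Fujiyoshi, S. Nakatake and Y. Kajitani, VLSI module placement based on rectangle-packing by the sequence-pair, IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst., 15 (1996), 1518--1524.

\bibitem{NLH} A. Naamad, D.T. Lee and W.-L. Hsu, On the maximum empty rectangle problem, Discrete Appl. Math., 8 (1984), 267--277.

\bibitem{Sil} J. Silvanus, Improved cardinality bounds for rectangle packing representations, Ph.D. thesis, University of Bonn, 2019.

\bibitem{SV} J. Silvanus and J. Vygen, Few sequence pairs suffice: representing all rectangle placements, SIAM J. Discrete Math., 34 (2020); arXiv:1708.09779.

\bibitem{Vie} G. Viennot, A bijective proof for the number of Baxter permutations, Troisi\`eme S\'eminaire Lotharingien de Combinatoire, 1981.

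\bibitem{Yam} H. Yamazaki, K. Sakanushi, S. Nakatake and Y. Kajitani, The 3D-packing by meta data structure and packing heuristics, IEICE Trans. Fundamentals, E83-A (2000), 639--645.

\end{thebibliography}
\end{document}
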